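# A short proof of the Červený–Suchý bounds for d-Path Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Červený and Suchý obtained parameterized algorithms for $d$-Path Vertex Cover, $3\le d\le 8$, from about 9.5 million computer-generated branching rules. We prove all their bounds by one short argument, with no computer, no case analysis and no satisfiability algorithm. It gives a deterministic polynomial-space algorithm with running time $O^*(2^{\varepsilon k})$ for every fixed $d$ and $\varepsilon>0$.

## 1. Introduction

In *$d$-Path Vertex Cover* ($d$-PVC), we are given a graph and an integer $k$. We seek at most $k$ vertices that meet every path on $d$ vertices. In *$d$-Hitting Set*, we are given a family $\mathcal F$ of nonempty sets of size at most $d$. We seek at most $k$ elements that meet every set. For fixed $d$, listing the paths reduces the first problem to the second in polynomial time. The notation $O^*$ hides factors polynomial in the input size.

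### Known results

The main result of Červený and Suchý [3] is that $d$-PVC has deterministic $O^*(\beta^k)$-time algorithms with the following bases.

| $d$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| $\beta$ in [3] | 1.708 | 2.138 | 2.636 | 3.334 | 3.959 | 5.654 |
| earlier | 1.713 | 2.619 | 3.945 | 4.947 | 5.951 | 7.0237 |

The earlier bounds are due to Tsur [11] for $d\le7$ and to Fernau for $d=8$ (see [3]). Červený and Suchý also obtain the base 1.3294 for $d=2$. Each of their bounds rests on a generated list of at least 296,044 rules.

A second route appeared in 2026. Preprints by OpenAI [10] and Claude (Anthropic) [4] give subexponential algorithms for 3-SAT, refuting the Exponential Time Hypothesis (ETH). Mazor and Pass [9] report an elementary refutation. Kundu, Panolan, Saurabh, Xue and Zehavi [7, Theorem 1.1] show that such an algorithm yields deterministic time $O^*(2^{o(k)})$ for $d$-Hitting Set. Their route sparsifies the instance, encodes it and its budget as a formula, and calls the SAT algorithm.

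### What is proved here

**Theorem.** *For every fixed $d$ and $\varepsilon>0$, $d$-Hitting Set, and hence $d$-PVC, can be solved deterministically in time $O^*(2^{\varepsilon k})$ and polynomial space.*

Since $2^{1/3}<1.26$, the case $\varepsilon=1/3$ gives every bound of [3]. The theorem also covers their general problem of meeting all copies of finitely many fixed graphs.

The contribution is a direct and complete proof; the time bound itself already follows from the second route. We keep sparsification and prove it in Section 2. We replace both the encoding and the SAT algorithm by one explicit sum, evaluated without recursion or exponential-size tables. Beyond elementary algebra, we use only Hoeffding's inequality [5]: a sum of at most $L$ independent uniform signs exceeds $h$ in absolute value with probability at most $2\exp(-h^2/(2L))$.

The hidden constants are enormous, so this is not a practical replacement for the algorithms of [3].

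### Sources of the ideas

Lemma 1 is the sparsification argument of Impagliazzo, Paturi and Zane [6], analysed as in [2], with $k$ in place of the number of variables. A version with a budget appears in [7], which credits Lokshtanov, Saurabh and Xue. Lemma 2 uses interpolation on the middle layers of the cube, as in Alman and Williams [1]. Recovering a value from derivatives at other points of a curve is the idea of Woodruff and Yekhanin [12].

I know [4, 9, 10] only from secondary sources such as [7, 8]. Their mentions of a grid, a $\sqrt{\log m}$ saving and information retrieval guided Sections 3 and 4. Those sections may therefore share their mechanism with these works. I claim no priority for that mechanism and have not compared the proofs line by line.

### Notation

The *degree* of a family is the largest number of its sets that contain one element. Logarithms are binary. We twice use the estimate
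$$\sum_{j\le\gamma N}\binom Nj\le\gamma^{-\gamma N}(1+\gamma)^N\le(3/\gamma)^{\gamma N}\qquad(0<\gamma\le1).\tag{1}$$

## 2. Reduction to bounded degree

**Lemma 1.** *For fixed $d$ and $\varepsilon>0$ there is a constant $\Delta$ with the following property. Given an instance $(\mathcal F,k)$ of $d$-Hitting Set, we can list instances $(\mathcal F',k)$ of degree at most $\Delta$, in time $O^*(2^{\varepsilon k})$ and polynomial space, such that $(\mathcal F,k)$ has a solution if and only if some listed instance does.*

*Proof.* Let $\alpha>d$ be a large integer, and put
$$B_0=1,\qquad \theta_j=\alpha B_j,\qquad B_{j+1}=(1+2\theta_j)B_j .$$
At the start, and after every step below, discard each set that properly contains another member of the family.

A *flower* consists of a nonempty set $H$, an integer $j\ge1$, and $\theta_j$ members of the family that contain $H$ and have size $|H|+j$. Its *petals* are these members with $H$ removed. Taking $H=\{v\}$ shows:

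> $(*)$ If no flower has members of size $s$, then every element $v$ lies in fewer than $\theta_{s-1}$ members of size $s$.

For $s=1$ this holds because $\theta_0>1$.

If there is no flower, output the family. Its degree is at most $\Delta=\theta_0+\dots+\theta_{d-1}$.

Otherwise choose a flower with $|H|+j$ minimum and, subject to that, $j$ minimum. This takes polynomial time, since $H$ is a subset of a member. Branch into two cases: **add $H$**, or **add all the petals**. A set hits the old family exactly when it hits at least one of the two new families. The added sets are proper subsets of members, so they are new and are not discarded in this step. The family does not grow, since the members of the flower are discarded.

*Claim. At any time, each element $v$ lies in at most $2\theta_{s-1}$ added sets of size $s$ that are still present.*

Consider a step that adds sets of size $s$. Its flower has members of size greater than $s$. By minimality and $(*)$, fewer than $\theta_{s-1}$ members of size $s$ contain $v$ before the step.

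The step adds at most $\theta_{s-1}$ more. This is clear if it adds $H$ or if $s=1$. Otherwise, $\theta_{s-1}$ petals containing $v$ would give a flower on $H\cup\{v\}$ with the same member size and smaller $j$. This proves the claim.

Now fix a solution $S$, and follow a branch along which $S$ remains a hitting set. At any point of this branch, let $a_s$ count the sets of size at most $s$ added so far, so that $a_0=0$. An added set of size $s$ either is still present, and so contains an element of $S$, or was discarded when a smaller nonempty set was added. By the claim, each element of $S$ and each smaller added set accounts for at most $2\theta_{s-1}$ of them. Thus
$$a_s-a_{s-1}\le2\theta_{s-1}(k+a_{s-1}),$$
and induction gives $k+a_s\le B_sk$.

The branch therefore has at most $B_dk$ steps. At most $a_j/\theta_j\le k/\alpha$ of them add petals of size $j$, so at most $dk/\alpha$ of them add petals at all.

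Search depth first, abandoning any branch that exceeds either limit. A node is determined by its depth and the positions of its petal steps. By (1), the number of nodes is at most
$$(B_dk+1)\,(3\alpha B_d/d)^{dk/\alpha}.$$
For fixed $d$, the number $B_d$ is a polynomial in $\alpha$. So this bound is $O^*(2^{\varepsilon k})$ when $\alpha$ is large enough. ∎

## 3. An identity on the cube

Let $\Omega=\mathbb F_2^L$, with Hamming distance, and put
$$q=2^L,\qquad h=\lceil L^{2/3}\rceil,\qquad \eta=2\exp(-L^{1/3}/2).$$
For $T\in\Omega$ and $f:\Omega\to\mathbb Q$, write
$$\chi_T(u)=(-1)^{T\cdot u},\qquad \hat f(T)=\sum_{u\in\Omega} f(u)\chi_T(u),$$
so that $f=q^{-1}\sum_T\hat f(T)\chi_T$.

The next lemma says that, once a small fraction of the Fourier coefficients is known, the possibly distant value $f(z+a)$ can be read from values near $z$.

**Lemma 2.** *For every $a\in\Omega$ there is a set $E_a\subseteq\Omega$ with $|E_a|\le\eta q$ and the following property. For every $z\in\Omega$ there are rationals $\mu_u,\nu_T$ such that all $f:\Omega\to\mathbb Q$ satisfy*
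$$f(z+a)=\sum_{\operatorname{dist}(u,z)\le h}\mu_u f(u)+\sum_{T\in E_a}\nu_T\hat f(T).$$

*Proof.* Let $\mathbf e_i$ be the $i$th unit vector and $|a|$ the number of ones in $a$. Define
$$(Af)(z)=\sum_{i:\,a_i=1}f(z+\mathbf e_i).$$
Then $A\chi_T=\lambda_T\chi_T$, where $\lambda_T=\sum_{i:\,a_i=1}(-1)^{T_i}$. Also $\chi_T(a)=(-1)^{(|a|-\lambda_T)/2}$.

Put $E_a=\{T:|\lambda_T|>h\}$. Hoeffding's inequality gives $|E_a|\le\eta q$.

At most $h+1$ integers $\lambda\in[-h,h]$ have the parity of $|a|$. Let $P$ be a rational polynomial of degree at most $h$ that equals $(-1)^{(|a|-\lambda)/2}$ at each of them. Then $P(\lambda_T)=\chi_T(a)$ for $T\notin E_a$. Expanding $f$ in the characters gives
$$f(z+a)-(P(A)f)(z)=\frac1q\sum_{T\in E_a}\bigl(\chi_T(a)-P(\lambda_T)\bigr)\chi_T(z)\,\hat f(T).$$
Since $\deg P\le h$, the value $(P(A)f)(z)$ involves only points within distance $h$ of $z$. ∎

## 4. Solving instances of bounded degree

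**Lemma 3.** *Fix $d$, $\Delta$ and $\delta>0$. Let $\mathcal F$ be a family of degree at most $\Delta$, consisting of nonempty sets of size at most $d$ in an $n$-element universe $V$. The minimum size of a hitting set can be computed deterministically in time $O^*(2^{\delta n})$ and polynomial space.*

Brute force would suffice if $V$ fell into many equal parts with no set meeting two of them. We reduce to a short sum of problems that factor in this way.

*Proof.* Let $b$ and $g$ be positive integer constants, chosen at the end. Use Section 3 with $L=bg$, and view a point of $\Omega$ as $g$ blocks of $b$ bits. Put
$$K=2^b,\qquad\gamma=h/g.$$
We take $g$ large enough that $\gamma\le1$. By adding unused elements, we may assume that $q$ divides $n$.

An *incidence* is a pair $(v,e)$ with $v\in e\in\mathcal F$. There are at most $\Delta n$ incidences, and so at most $\Delta n$ sets.

For $x\in\{0,1\}^V$, the product
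$$\Phi(x)=\prod_{e\in\mathcal F}\Bigl(1-\prod_{v\in e}x_v\Bigr)$$
is 1 if the zeros of $x$ form a hitting set, and is 0 otherwise. It suffices to compute the polynomial
$$Z=\sum_{x\in\{0,1\}^V}y^{|x|}\,\Phi(x),$$
since the minimum size of a hitting set is $n-\deg_y Z$.

**Step 1: Place the instance on the cube.** Give each element $v$ a position $\pi(v)\in\Omega$, with $n/q$ elements at each point.

Classify the sets by the multiset of positions of their elements. There are at most $(q+1)^d$ classes. Give each set $e$ a position $\pi(e)\in\Omega$ by spreading each class over $\Omega$ as evenly as possible. Thus a class of $m$ sets puts at most $m/q+1$ sets at each point.

Say that the incidence $(v,e)$ *goes from* $\pi(v)$ *to* $\pi(e)$. At most $\Delta n/q$ incidences leave any point. Hence the number going from any given point to any given point is at most
$$r=\lceil\Delta n/q^2\rceil+d(q+1)^d.$$
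For each ordered pair of points, number these incidences $1,2,\dots$.

**Step 2: Make each set read only nearby variables.** For $a\in\Omega$ and $1\le j\le r$, define
$$f_{a,j}(u)=\begin{cases}x_v&\text{if the $j$th incidence from $u$ to $u+a$ is $(v,e)$},\\0&\text{if there is no such incidence.}\end{cases}$$
Thus $f_{a,j}(u)$ is zero or the variable of an element placed at $u$.

Let $\sigma(x)$ be the list of all $\hat f_{a,j}(T)$ with $a\in\Omega$, $1\le j\le r$ and $T\in E_a$. Its length is
$$D\le qr\cdot\eta q=\eta\Delta n+O(1).$$
Each entry is an integer linear form in $x$, with value in $[-q,q]$ for $x\in\{0,1\}^V$. Put $M=2q+1$. We go through all $M^D$ vectors $c\in\{-q,\dots,q\}^D$.

Fix $c$. Suppose $(v,e)$ is the $j$th incidence from $z+a$ to $z=\pi(e)$, so that $x_v=f_{a,j}(z+a)$. Apply Lemma 2 to $f_{a,j}$, and replace the Fourier coefficients by the corresponding entries of $c$. This gives an affine form $\ell_{v,e}(x)$ with two properties:

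- It involves only variables placed within distance $h$ of $\pi(e)$.
- It equals $x_v$ whenever $\sigma(x)=c$.

**Step 3: Introduce a parameter $t$.** In $\ell_{v,e}$, multiply each variable $x_w$ by
$$\prod_{i}(1-t/i),$$
where $i\in\{1,\dots,g\}$ ranges over the blocks in which $\pi(w)$ and $\pi(e)$ differ. There are at most $h$ such blocks. So the resulting form $\ell_{v,e}(x,t)$ has degree at most $h$ in $t$, and it equals $\ell_{v,e}(x)$ at $t=0$. Define
$$Z_c(t)=\sum_{x:\,\sigma(x)=c}y^{|x|}\prod_{e\in\mathcal F}\Bigl(1-\prod_{v\in e}\ell_{v,e}(x,t)\Bigr).\tag{2}$$
Then
$$Z=\sum_cZ_c(0)\qquad\text{and}\qquad\deg_tZ_c\le h\Delta n.$$

Put $s=\lfloor\gamma\Delta n\rfloor+1$, so that $gs>h\Delta n$. By the Chinese remainder theorem, applied to each coefficient of $y$, we can recover $Z_c$ from its $g$ residues
$$Z_c(t)\bmod(t-i)^s,\qquad i=1,\dots,g.$$

**Step 4: Compute one residue.** Fix $i$. Partition $V$ into $K$ parts of size $n/K$ according to the $i$th block of $\pi(v)$.

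Call a function of $x$ *split* if it is given as a product of factors, each depending on the variables of only one part. Its values may be polynomials in $t$ and $y$. Products of split functions are split. The sum of a split function over all $x\in\{0,1\}^V$ is a product of $K$ sums, each with only $2^{n/K}$ terms.

The *home* of a set $e$ is the part indexed by the $i$th block of $\pi(e)$. Write each $\ell_{v,e}(x,t)$ as a sum of $K$ pieces, one for the variables of each part, and put the constant term in the home piece. By Step 3, **every piece other than the home piece is divisible by $t-i$**.

Consequently, the factor of $e$ in (2) is the sum of

- the split *main term* $1-\prod_{v\in e}\ell_{v,e}^{\mathrm{home}}$, and
- fewer than $K^d$ other split terms, each divisible by $t-i$.

Multiply out over all $e$. A product that uses $s$ or more non-main terms vanishes modulo $(t-i)^s$. By (1), the number of remaining products is at most
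$$\sum_{j\le\gamma\Delta n}\binom{\Delta n}{j}K^{dj}\le R:=(3K^d/\gamma)^{\gamma\Delta n}.$$
All of them are split, and we can enumerate them directly.

It remains to handle the condition $\sigma(x)=c$. Let $\omega$ be a primitive $M$th root of unity. Every entry of $\sigma(x)-c$ has absolute value less than $M$, so
$$\mathbf 1[\sigma(x)=c]=M^{-D}\sum_{\xi\in\{0,\dots,M-1\}^D}\omega^{\xi\cdot(\sigma(x)-c)}.$$
Each summand is split because $\sigma$ is linear. The factor $y^{|x|}$ is split too.

The residue of (2) is therefore obtained by summing at most $M^DR$ split functions over all $x$.

**Step 5: Count the cost.** All arithmetic is exact. It involves polynomials in $t$ and $y$ of degree $O(n)$ over the fixed number field $\mathbb Q(\omega)$. The coefficients of the forms $\ell_{v,e}(x,t)$ lie in a finite set of rationals independent of $n$. We add $2^{O(n)}$ products of $O(n)$ factors, so all numbers have polynomially many bits. Recovering $Z_c$ from its residues amounts to solving rational linear systems of polynomial size.

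We enumerate $c$, $i$, $\xi$ and the products one at a time, keeping only running sums and the $g$ residues. This uses polynomial space. The time is
$$O^*\bigl(M^{2D}R\,2^{n/K}\bigr)=O^*(2^{\rho n}),$$
where
$$\rho=2\Delta\,\eta\log M+\Delta\,\gamma\log(3K^d/\gamma)+1/K.$$

First choose $b$ so that $1/K\le\delta/2$. Now let $g\to\infty$, with $L=bg$. Then
$$\eta\log M\le2(L+2)\exp(-L^{1/3}/2)\to0,\qquad \gamma=\frac{\lceil(bg)^{2/3}\rceil}{g}\to0.$$
So the first two terms of $\rho$ tend to zero, and a large enough constant $g$ gives $\rho\le\delta$. ∎

## 5. Proof of the theorem

We may assume that $k$ is at most the number of elements. Apply Lemma 1 with $\varepsilon/2$, and process the listed families one at a time.

A family of degree at most $\Delta$ with more than $\Delta k$ sets has no hitting set of size at most $k$, so we skip it. Every other listed family involves at most $d\Delta k$ elements. Lemma 3 with $\delta=\varepsilon/(2d\Delta)$ decides it in time $O^*(2^{\varepsilon k/2})$. The total time is $O^*(2^{\varepsilon k})$, and the space is polynomial.

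To find a solution of a yes-instance, take any set of the family. For each of its elements $v$, test whether the sets avoiding $v$ can be hit by $k-1$ elements. Keep an element that passes the test, and repeat on the sets that avoid it. This takes at most $dk$ further calls. ∎
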